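\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb}
\usepackage[margin=0.95in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.3em,itemsep=0.25em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Db}{\mathrm D^{\mathrm b}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\cO}{\mathcal O}
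\newcommand{\cP}{\mathcal P}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\title[The local form of Orlov's conjecture]
{The local form of Orlov's rationality conjecture fails in dimension at least three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every variety of dimension $n\ge3$ over $\overline\Q$ is birational to a moduli space of point objects in an $n$-dimensional category with a full strong exceptional collection.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

This article is about the following conjecture, usually credited to Orlov.

\begin{conjecture}[{\cite[Conjecture~1.1]{LZZ26}}]\label{conj:orlov}
A smooth connected projective complex variety whose derived category has a full exceptional collection is rational.
\end{conjecture}

For surfaces, Lin and Zhang proved it when the collection consists of line bundles \cite[Theorem~1.2]{LZ26a}, and then when one member is arbitrary \cite[Theorem~8.1]{LZ26b}. It is false in every dimension at least four \cite[Corollary~1.7]{LZZ26}. Those counterexamples are unirational, and their authors propose rational connectedness as the correct conclusion \cite[Conjecture~1.10]{LZZ26}. For threefolds both conjectures are open.

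A natural approach to either conjecture is to regard an $n$-fold $X$ as the moduli space of its skyscraper sheaves, to resolve a general skyscraper by the collection, and to look for rational curves among the resolutions. The input is that the $\cO_x$ are \emph{point objects}:
\begin{equation}\label{eq:point}
S(\cO_x)\simeq\cO_x[n],\qquad \Ext^*(\cO_x,\cO_x)=\Lambda^*T_xX,
\end{equation}
where $S$ is the Serre functor (cf.\ \cite{BO01}), and two general ones are orthogonal. This leads to a local form of the conjectures. Suppose that a dense open subset of $X$ parametrizes distinct objects with these properties in some category with a full exceptional collection. Must $X$ be rational, or at least uniruled?

We show that, from dimension three on, this hypothesis imposes no condition on a variety over $\overline\Q$.

\begin{theorem}\label{thm:main}
Let $X$ be a smooth connected projective complex variety of dimension $n\ge3$ that can be defined over $\overline\Q$. There are a finite-dimensional algebra $A$, a coherent $A\otimes\cO_X$-module $\cP$, a dense open subset $U\subset X$ over which $\cP$ is locally free, and an open neighborhood $\Omega\subset U\times U$ of the diagonal with the following properties. Put
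\[
\Phi=R\Gamma(X,\cP\otimes^{\mathbf L}-)\colon\Db(X)\longrightarrow\Db(A),
\qquad P_x=\Phi(\cO_x).
\]
\begin{enumerate}
\item The algebra $A$ has global dimension $n$. Its indecomposable projective modules form a full strong exceptional collection with $n+1$ blocks.
\item For every $x\in U$, one has $S(P_x)\simeq P_x[n]$.
\item For every $(x,y)\in\Omega$, the functor $\Phi$ induces an isomorphism
\[
\Ext^*_X(\cO_x,\cO_y)\xrightarrow{\ \sim\ }\Ext_A^*(P_x,P_y).
\]
\item The modules $P_x$, $x\in U$, are pairwise nonisomorphic, and they are stable for a common weight $\theta$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:moduli}
The map $x\mapsto P_x$ is an open immersion of $U$ into the moduli scheme of $\theta$-semistable $A$-modules. In particular, for every $n\ge3$, a moduli space of point objects in a category with a full strong exceptional collection of $n+1$ blocks can be birational to an abelian $n$-fold or to an $n$-fold of general type.
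\end{corollary}

Condition (i) is the one satisfied by Beilinson's algebra for $\mathbb P^n$. An $n$-fold with a tilting bundle whose endomorphism algebra has global dimension $n$ is weak Fano, hence rationally connected, by a theorem of Tomonaga; see \cite[\S1.7]{LZZ26}. Theorem~\ref{thm:main} shows that this result has no local form either.

Earlier constructions give some of these properties. Every projective variety is a moduli space of modules over a directed algebra \cite{Hil96}, but these modules need not satisfy either identity in \eqref{eq:point}. Efimov embeds the derived categories of certain irrational varieties in categories with full exceptional collections \cite{Efi23}. This gives the Ext algebra but not the Serre functor, and it forces the off-diagonal Hodge numbers of $X$ to vanish. Calabi--Yau completion \cite{Kel11} corrects the Serre functor, but it replaces a variety by the total space of its canonical bundle, which is ruled.

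The difficulty is to obtain both identities in \eqref{eq:point} together. Relations that cut out a prescribed variety usually destroy the duality, and restoring the duality usually creates new deformations. We take the $P_x$ to be equivariant local systems on a closed oriented $n$-manifold, so that the first identity is Poincar\'e duality. We then change the moduli space by a cobordism that does not change the Ext algebra.

Theorem~\ref{thm:main} does not settle Conjecture~\ref{conj:orlov} for threefolds, nor the conjecture on rational connectedness, because $\Phi$ is not asserted to be an equivalence. It shows that a proof of either one must use more than the local data above. The neighborhood $\Omega$ cannot in general be replaced by $U\times U$ (Proposition~\ref{prop:sharp}).

\subsection{Outline of the proof}

Choose an \'etale map $U\to(\C^\times)^n$. A point of $U$ then defines a character of $\Z^n$, and by induction a representation $V_x$ of a crystallographic group $\pi_0=\Z^n\rtimes G$. Viewed as equivariant local systems on the real $n$-torus, the $V_x$ already satisfy \eqref{eq:point}. Their moduli space, however, is only an open subset of $(\C^\times)^n/G$.

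To separate the sheets of this covering, we map $\pi_0$ to the group $\mathrm E_N(R)$ generated by elementary matrices over a finitely generated ring $R$ of functions on $U$. As a representation of this larger group, $V_x$ determines $x$, and it has no first-order deformation that is constant on $\pi_0$ (Lemma~\ref{lem:rigid}). Rapinchuk used elementary groups in this way to realize affine varieties as character varieties \cite{Rap15}. Universality for germs of representation varieties of $3$-manifold groups is due to Kapovich and Millson \cite{KM17}.

We next adjoin to $\pi_0$ generators of $\mathrm E_N(R)$, and select equally many relations with invertible Jacobian (Proposition~\ref{prop:relations}). The corresponding handles form a homology cobordism with coefficients in $\End V_x$ (Proposition~\ref{prop:cobordism}). This device comes from homology surgery and the algebraic closure of groups \cite{CS74,Lev89}. It requires the relations to be represented by disjoint embedded circles, which is the essential use of $n\ge3$. The algebra $A$ comes from a triangulation of the new end of the cobordism.

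\subsection{Organization of the article}

Section~\ref{sec:preliminaries} attaches an algebra to a manifold with a finite group action. In Section~\ref{sec:construction}, Subsections~\ref{subsec:torus}--\ref{subsec:relations} construct the representations and the relations, and Subsection~\ref{subsec:handles} constructs the manifold. Theorem~\ref{thm:main} and Corollary~\ref{cor:moduli} are proved in Subsection~\ref{subsec:proof}. Subsection~\ref{subsec:sharp} explains why $\Omega$ is needed.

\section{Exceptional collections and equivariant local systems}\label{sec:preliminaries}

Algebras, representations, and sheaves on manifolds have complex coefficients. Points of varieties are complex points.

\subsection{Exceptional collections and stability}

A sequence $(E_1,\ldots,E_\gamma)$ is an exceptional collection if $\RHom(E_i,E_i)\simeq\C$ for all $i$ and $\RHom(E_j,E_i)=0$ for $j>i$. It is full if it generates the category, and strong if all the complexes $\RHom(E_i,E_j)$ lie in degree zero. A block is a set of consecutive, mutually orthogonal members.

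For a finite-dimensional algebra $A$ of finite global dimension, $\Db(A)$ is the bounded derived category of finite-dimensional modules. Its Serre functor is characterized by natural isomorphisms $\Hom(F,S(E))\simeq\Hom(E,F)^\vee$. A weight is a homomorphism $\theta\colon K_0(\Db(A))\to\Z$. A nonzero module $F$ is $\theta$-stable if $\theta(F)=0$ and $\theta(F')>0$ for every nonzero proper submodule $F'$. Moduli schemes are those of \cite{Kin94}. The tangent space at a stable module $F$ is $\Ext^1_A(F,F)$.

\subsection{Equivariant local systems}

Let a finite group $G$ act smoothly on a compact connected manifold $Y$, possibly with boundary. Write $\Sh_G(Y)$ for the category of equivariant sheaves, and put
\[
\pi_1^G(Y)=\pi_1(Y\times_GEG).
\]
This group is an extension of $G$ by $\pi_1(Y)$. Its finite-dimensional representations are the equivariant local systems of finite rank on $Y$, and we use the same symbol for both. For an invariant submanifold $Y'$, put $H_G^*(Y,Y';L)=H^*(Y,Y';L)^G$.

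Taking invariants is exact, so Ext groups in $\Sh_G(Y)$ are the invariant parts of the ordinary ones. For equivariant local systems $L,L'$ of finite rank, this gives
\begin{equation}\label{eq:ext}
\Ext^*_{\Sh_G(Y)}(L,L')=H_G^*\bigl(Y;\Hom_\C(L,L')\bigr),
\end{equation}
compatibly with restriction to $Y'$.

\subsection{The algebra of a triangulated manifold}

Let $M$ be a closed connected oriented smooth $n$-manifold with an orientation-preserving action of $G$. Choose a triangulation on which $G$ acts simplicially \cite{Ill78}. Let $\Sigma$ be the set of simplices, ordered by inclusion, and let $\C\Sigma$ be its incidence algebra. Define
\[
A(M)=\C\Sigma\rtimes G.
\]
A module over $A(M)$ is an equivariant system of vector spaces $F_\sigma$ with compatible maps $F_\sigma\to F_\tau$ for $\sigma\le\tau$. Equivalently, it is an equivariant sheaf that is constant on each open simplex. Equivariant local systems are the modules in which all these maps are bijective.

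The next proposition collects standard facts. Part (i) is an instance of the equivariant collections of \cite{Ela09}.

\begin{proposition}\label{prop:algebra}
Put $A=A(M)$, and let $L,L'$ be equivariant local systems of finite rank on $M$.
\begin{enumerate}
\item The indecomposable projective $A$-modules form a full strong exceptional collection with $n+1$ blocks, and $A$ has global dimension at most $n$.
\item The natural map $\Ext_A^*(L,L')\to\Ext^*_{\Sh_G(M)}(L,L')$ is an isomorphism.
\item One has $S(L)\simeq L[n]$.
\item There is a weight $\theta$ for which every irreducible $L$ is stable.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $\Pi_\sigma$ be the $\C\Sigma$-module with value $\C$ on the simplices containing $\sigma$ and zero elsewhere. For an irreducible representation $\lambda$ of the stabilizer $G_\sigma$, put $\Pi_{\sigma,\lambda}=\Ind_{G_\sigma}^G(\Pi_\sigma\otimes\lambda)$. Then
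\begin{equation}\label{eq:projective}
\Hom_A(\Pi_{\sigma,\lambda},F)=\Hom_{G_\sigma}(\lambda,F_\sigma).
\end{equation}
Let $\sigma$ run through orbit representatives. By \eqref{eq:projective}, these modules are projective and their sum is a generator.

On a simplex $\tau$ with $\dim\tau\le\dim\sigma$, the module $\Pi_{\sigma,\lambda}$ vanishes unless $\tau\in G\sigma$, and its value on $\sigma$ is $\lambda$. Hence the $\Pi_{\sigma,\lambda}$, ordered by decreasing $\dim\sigma$, form a strong exceptional collection with one block for each dimension.

Suppose that a module $F$ vanishes on simplices of dimension less than $d$. It is then a quotient of a sum of modules $\Pi_{\sigma,\lambda}$ with $\dim\sigma\ge d$, by a map that is bijective on $d$-simplices. The kernel vanishes on simplices of dimension at most $d$. Thus every module has a projective resolution of length at most $n$, and the collection is full.

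(ii) The functor from $\Db(\C\Sigma)$ to the derived category of sheaves on $M$ is fully faithful \cite[Theorem~8.1.11]{KS90}. Taking invariants shows that $\Db(A)\to\Db(\Sh_G(M))$ is fully faithful.

(iii) Poincar\'e--Verdier duality gives, naturally in a constructible complex $F$,
\[
\Hom(F,L[n])\simeq\Hom(L^\vee\otimes F,\C_M[n])
\simeq H^0(M,L^\vee\otimes F)^\vee=\Hom(L,F)^\vee.
\]
For equivariant $F$ these isomorphisms commute with $G$, since $G$ preserves the orientation. Take invariants and use the full faithfulness just proved.

(iv) Put
\[
\theta(F)=\sum_{\sigma<\tau}(\dim F_\tau-\dim F_\sigma).
\]
Then $\theta(L)=0$. In a submodule $F\subset L$ all the maps $F_\sigma\to F_\tau$ are injective, so $\theta(F)\ge0$. Equality holds only if $F$ is an equivariant local subsystem.
\end{proof}

\section{Varieties of point objects}\label{sec:construction}

Let $X$ be as in Theorem~\ref{thm:main}. Choose a model over a number field $k\subset\C$ and a transcendence basis $f_1,\ldots,f_n$ of its function field. Choose a nonempty affine open subset $\operatorname{Spec}B$ of the model on which the $f_i$ and the $f_i^2-1$ are units and the $df_i$ form a basis of $\Omega_{B/k}$. Put $U=\operatorname{Spec}(B\otimes_k\C)$. The map
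\[
f=(f_1,\ldots,f_n)\colon U\longrightarrow(\C^\times)^n
\]
is \'etale.

Fix a finitely generated subring $R\subset B$ containing the $f_i^{\pm1}$ with $R\otimes\Q=B$. A point $x\in U$ gives a ring homomorphism $R\to\C$, and this homomorphism determines $x$. Derivations vanish on the number field $k$, so
\begin{equation}\label{eq:derivations}
\operatorname{Der}_\Z(R,\C_x)=\operatorname{Der}_k(B,\C_x)=T_xX,
\end{equation}
where $\C_x$ is $\C$ with $R$ acting through $x$. This is the only use of the hypothesis on the field of definition.

\subsection{A family of local systems on a torus}\label{subsec:torus}

Let $G\subset\SL_n(\Z)$ be the group of diagonal matrices, and put
\[
N=|G|=2^{n-1}\ge4,\qquad M_0=\mathbb R^n/\Z^n,\qquad
\pi_0=\pi_1^G(M_0)=\Z^n\rtimes G.
\]
The action of $G$ on $M_0$ preserves the orientation. It is free outside finitely many submanifolds of codimension at least two.

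Let $\chi\colon\Z^n\to R^\times$ send the $i$th basis vector $t_i$ to $f_i$. The induced representation $V=\Ind_{\Z^n}^{\pi_0}\chi$ is free over $R$ with basis $(v_g)_{g\in G}$, and
\[
t\,v_g=\chi(g^{-1}t)v_g\quad(t\in\Z^n),\qquad h\,v_g=v_{hg}\quad(h\in G).
\]

Let $\Gamma=\mathrm E_N(R)\subset\GL(V)$ be the group generated by the elementary matrices $e_{ij}(r)=1+rE_{ij}$, where $i\ne j$ and $r\in R$. They satisfy
\begin{equation}\label{eq:steinberg}
e_{ij}(r)e_{ij}(s)=e_{ij}(r+s),\qquad
[e_{ij}(r),e_{jl}(s)]=e_{il}(rs)\quad(i,j,l\text{ distinct}).
\end{equation}
Hence $\Gamma$ is perfect, and it is finitely generated because $R$ is. It contains $\SL_N(\Z)$ and, by Whitehead's lemma, all diagonal matrices of determinant one.

The element $t_i$ acts on $V$ by a diagonal matrix with $N/2$ entries $f_i$ and $N/2$ entries $f_i^{-1}$. An element $h\ne1$ of $G$ acts by a product of $N/2$ transpositions, and $N/2$ is even. The action therefore defines a homomorphism $\pi_0\to\Gamma$.

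For $x\in U$, put $V_x=V\otimes_R\C_x$, and let $\rho_x\colon\Gamma\to\GL_N(\C)$ be the action on it. Since $f_i(x)^2\ne1$, the $N$ characters of $\Z^n$ occurring in $V_x$ are distinct. They are permuted transitively by $G$, so $V_x$ is irreducible under $\pi_0$.

More generally, a sheaf $F$ of finite length on $U$ gives a representation $V\otimes_RF$ of $\Gamma$, and this construction is exact. Ext groups between such sheaves are the Yoneda groups in the category of finite-length sheaves. Any exact functor on that category therefore acts on them.

\begin{lemma}\label{lem:torus}
There is an open neighborhood $\Omega_0\subset U\times U$ of the diagonal such that $F\mapsto V\otimes_RF$ induces an isomorphism
\[
\Ext^*_X(\cO_x,\cO_y)\xrightarrow{\ \sim\ }\Ext^*_{\Sh_G(M_0)}(V_x,V_y)
\]
for every $(x,y)\in\Omega_0$.
\end{lemma}

\begin{proof}
The group $G$ acts on $(\C^\times)^n=\operatorname{Spec}\C[\Z^n]$ by inverting coordinates. Remove from $U\times U$ the sets
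\[
\{f(x)=f(y),\ x\ne y\},\qquad \{f(x)=gf(y)\}\quad(g\ne1).
\]
The first is closed because $f$ is \'etale. The others are closed, and they miss the diagonal because the $f_i^2-1$ are units. Let $\Omega_0$ be the complement, and let $(x,y)\in\Omega_0$.

The functor is the composite of $f_*$, induction from $\Z^n$ to $\pi_0$, and passage to local systems. We check each step on the Ext groups in question.

For $f_*$, the map is bijective when $x=y$ because $f$ is \'etale, and both groups vanish when $x\ne y$. For induction, Shapiro's lemma gives
\[
\Ext^*_{\pi_0}(V_x,V_y)=\bigoplus_{g\in G}\Ext^*_{\C[\Z^n]}\bigl(\C_{f(x)},\C_{gf(y)}\bigr).
\]
Induction is the inclusion of the summand $g=1$, and the other summands vanish. The last step is bijective because $M_0$ is a $K(\Z^n,1)$.
\end{proof}

\subsection{Deformations of the elementary group}\label{subsec:elementary}

We use the vanishing
\begin{equation}\label{eq:bms}
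H^1\bigl(\SL_N(\Z),\End(\C^N)\bigr)=0\qquad(N\ge3),
\end{equation}
where the action is by conjugation \cite[\S16]{BMS67}.

\begin{lemma}[cf.\ \cite{Rap15}]\label{lem:rigid}
The representations $\rho_x$, $x\in U$, are pairwise nonisomorphic. For every $x\in U$, a $1$-cocycle $c\colon\Gamma\to\End V_x$ that vanishes on the image of $\pi_0$ is zero.
\end{lemma}

\begin{proof}
An isomorphism between $\rho_x$ and $\rho_y$ commutes with $\SL_N(\Z)$, so it is scalar. Evaluating on $e_{12}(r)$ gives $r(x)=r(y)$ for all $r\in R$, and hence $x=y$.

The cocycle $c$ defines a homomorphism
\[
(1+\varepsilon c)\rho_x\colon\Gamma\longrightarrow\GL_N(\C[\varepsilon]),\qquad\varepsilon^2=0.
\]
By \eqref{eq:bms}, its conjugate $\tilde\rho$ by a suitable matrix $1+\varepsilon C$ is the standard inclusion on $\SL_N(\Z)$.

The matrix $\tilde\rho(e_{ij}(r))$ commutes with every $E_{pq}$ such that $p\ne q$, $p\ne j$, and $q\ne i$. It therefore has the form $a(1+bE_{ij})$ with $a\equiv1\pmod\varepsilon$. Since $\Gamma$ is perfect, its determinant $a^N$ equals one, so $a=1$. Thus
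\[
\tilde\rho(e_{ij}(r))=e_{ij}(\varphi_{ij}(r)),\qquad\varphi_{ij}(1)=1.
\]
By \eqref{eq:steinberg}, each $\varphi_{ij}$ is additive and $\varphi_{il}(rs)=\varphi_{ij}(r)\varphi_{jl}(s)$. Taking $r=1$ or $s=1$ shows that all the $\varphi_{ij}$ coincide. They form one ring homomorphism $r\mapsto r(x)+\varepsilon\,\partial(r)$, where $\partial\in T_xX$ by \eqref{eq:derivations}. The map $\tilde\rho$ applies this homomorphism to each matrix entry.

Since $c(t_i)=0$, the matrix $\tilde\rho(t_i)$ is the conjugate of the diagonal matrix $\rho_x(t_i)$ by $1+\varepsilon C$. This conjugation does not change diagonal entries, so $\partial(f_i)=0$ for all $i$. Hence $\partial=0$ and $\tilde\rho=\rho_x$.

It follows that $c$ is, up to sign, the coboundary of $C$. As $c$ vanishes on $\pi_0$, the matrix $C$ commutes with $\pi_0$. It is scalar by Schur's lemma, and $c=0$.
\end{proof}

\subsection{Choosing the relations}\label{subsec:relations}

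Choose generators $\gamma_1,\ldots,\gamma_m$ of $\Gamma$. Let
\[
\mathcal F=\pi_0*\langle s_1,\ldots,s_m\rangle
\]
be the free product of $\pi_0$ with a free group. Map it to $\Gamma\times G$ by the two given homomorphisms on $\pi_0$ and by $s_i\mapsto(\gamma_i,1)$. This map is surjective. Let $Z$ be its kernel.

Let $W$ be a finite-dimensional representation of $\Gamma$, viewed as one of $\mathcal F$. For $w=(w_1,\ldots,w_m)\in W^m$, there is a unique cocycle $c_w\colon\mathcal F\to W$ with $c_w|_{\pi_0}=0$ and $c_w(s_i)=w_i$. For $z\in Z$, define
\[
J_W(z)\colon W^m\longrightarrow W,\qquad w\longmapsto c_w(z).
\]
Since $Z$ acts trivially on $W$, the cocycle identity gives
\begin{equation}\label{eq:fox}
J_W(zz')=J_W(z)+J_W(z'),\qquad J_W(uzu^{-1})=u\circ J_W(z)
\end{equation}
for $z,z'\in Z$ and $u\in\mathcal F$. For $\mathbf z=(z_1,\ldots,z_m)\in Z^m$, let $J_W(\mathbf z)\in\End(W^m)$ be the map with components $J_W(z_j)$.

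\begin{proposition}\label{prop:relations}
For every $x\in U$, there is $\mathbf z\in Z^m$ such that $J_{\End V_x}(\mathbf z)$ is invertible.
\end{proposition}

\begin{proof}
Write $\End V_x=W_1\oplus W_2$, where $W_1$ consists of the scalars and $W_2$ of the traceless matrices. Both summands are irreducible, because $\SL_N(\Z)$ is Zariski dense in $\SL_N(\C)$. Let $W$ be either of them.

Suppose that $J_W(z)w=0$ for all $z\in Z$. Then $c_w$ descends to $\Gamma\times G$. It vanishes on $G$, which is finite and acts trivially, so it descends to $\Gamma$. Lemma~\ref{lem:rigid} gives $w=0$.

By \eqref{eq:fox} and Burnside's theorem, the linear span of the $J_W(z)$ is an $\End(W)$-submodule of $\Hom(W^m,W)$. Every such submodule consists of all the maps vanishing on some subspace of $W^m$. We have just shown that this subspace is zero. Thus the $J_W(z)$ span $\Hom(W^m,W)$, and the $J_W(\mathbf z)$ span $\End(W^m)$.

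Now consider
\[
H=\bigl\{(J_{W_1}(\mathbf z),J_{W_2}(\mathbf z)):\mathbf z\in Z^m\bigr\}
\subset\End(W_1^m)\oplus\End(W_2^m).
\]
Its linear span $H_\C$ surjects onto both summands. The two determinants are therefore nonzero polynomials on $H_\C$, and so is their product. By \eqref{eq:fox}, $H$ is an additive subgroup. It contains the integral span of a basis of $H_\C$, so it is Zariski dense in $H_\C$. Both determinants are thus nonzero at some element of $H$.
\end{proof}

Fix a point $x_0\in U$ and a tuple $\mathbf z$ given by the proposition. The function
\[
\delta(x,y)=\det J_{\Hom(V_x,V_y)}(\mathbf z)
\]
is regular on $U\times U$, being a polynomial in the entries of finitely many matrices $\rho_x(\gamma)$ and $\rho_y(\gamma)$. It is nonzero at $(x_0,x_0)$. Replace $U$ by the open subset on which $\delta(x,x)\ne0$, and put
\begin{equation}\label{eq:omega}
\Omega=\bigl\{(x,y)\in\Omega_0\cap(U\times U):\delta(x,y)\,\delta(y,x)\ne0\bigr\}.
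\end{equation}
This is an open neighborhood of the diagonal.

\subsection{Attaching handles}\label{subsec:handles}

\begin{proposition}\label{prop:cobordism}
There are a compact connected oriented $(n+1)$-manifold $Q$ with an orientation-preserving action of $G$ and boundary $M_0\sqcup M$, and a homomorphism $\pi_1^G(Q)\to\Gamma$ extending $\pi_0\to\Gamma$, with the following properties.
\begin{enumerate}
\item The manifold $M$ is connected, and $\pi_1^G(M)\to\Gamma$ is surjective.
\item For $(x,y)\in\Omega$ and $W=\Hom(V_x,V_y)$, both restriction maps
\[
H_G^*(M_0;W)\longleftarrow H_G^*(Q;W)\longrightarrow H_G^*(M;W)
\]
are isomorphisms.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a closed ball in $M_0$ whose $G$-translates are disjoint. To the upper end of $M_0\times[0,1]$, attach $m$ orientable $1$-handles with feet in this ball, together with their translates. Call the result $Q_1$ and its upper boundary $M_1$. By van Kampen's theorem, $\pi_1^G(Q_1)=\mathcal F$. The canonical map to $G$ kills the $s_i$, so it is the one used to define $Z$.

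Let $M_1^\circ\subset M_1$ be the locus where $G$ acts freely. The maps
\[
\pi_1(M_1^\circ/G)=\pi_1^G(M_1^\circ)\longrightarrow\pi_1^G(M_1)\longrightarrow\mathcal F
\]
are surjective. For the first, the complement of $M_1^\circ$ has codimension at least two. For the second, $Q_1$ is obtained from a collar of $M_1$ by attaching $n$-handles.

We may therefore represent the conjugacy classes of $z_1,\ldots,z_m$ by loops in the oriented manifold $M_1^\circ/G$. Since $n\ge3$, general position makes them disjoint embedded circles. Their normal bundles are orientable, hence trivial; choose framings. Each $z_j$ maps to $1\in G$, so its circle lifts to $|G|$ disjoint framed circles in $M_1$. Attach $2$-handles along all these lifts. Let $Q$ be the resulting oriented $G$-manifold and $M$ its upper boundary. Then
\[
\pi_1^G(Q)=\mathcal F/\langle\!\langle z_1,\ldots,z_m\rangle\!\rangle,
\]
and this group surjects onto $\Gamma$.

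Viewed from its upper end, $Q$ is obtained from a collar of $M$ by attaching handles of indices $n-1$ and $n$. Both are at least two. Hence $M$ is connected and $\pi_1^G(M)\to\pi_1^G(Q)$ is surjective. This proves (i).

Up to equivariant homotopy, $Q$ is obtained from $M_0$ by attaching $m$ free orbits of $1$-cells and $m$ free orbits of $2$-cells. The groups $H_G^*(Q,M_0;W)$ are thus computed by the complex
\[
W^m\xrightarrow{\ J_W(\mathbf z)\ }W^m
\]
in degrees one and two. By \eqref{eq:omega}, this complex is acyclic for $W=\Hom(V_x,V_y)$, and also for $W^\vee=\Hom(V_y,V_x)$. Poincar\'e--Lefschetz duality commutes with $G$ and gives
\[
H_G^q(Q,M;W)\simeq H_G^{n+1-q}(Q,M_0;W^\vee)^\vee=0.
\]
The long exact sequences of the two pairs prove (ii).
\end{proof}

\subsection{Proof of the main theorem}\label{subsec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $M$ from Proposition~\ref{prop:cobordism}, and put $A=A(M)$. Through $\pi_1^G(M)\to\Gamma$, the module $V\otimes_R\cO(U)$ is an equivariant local system of free $\cO(U)$-modules on $M$. Its values on the simplices form an $A\otimes\cO_U$-module $\cP_U$ that is free of finite rank over $\cO_U$.

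Let $j\colon U\to X$ be the inclusion. Choose a coherent subsheaf of $j_*\cP_U$ that restricts to $\cP_U$, and let $\cP$ be the $A\otimes\cO_X$-submodule it generates. On sheaves of finite length on $U$, the functor $\Phi$ is $F\mapsto V\otimes_RF$. In particular, $P_x$ is the equivariant local system $V_x$ on $M$.

Assertion (ii) follows from Proposition~\ref{prop:algebra}(iii). By Proposition~\ref{prop:cobordism}(i) and Lemma~\ref{lem:rigid}, the $P_x$ are irreducible and pairwise nonisomorphic as equivariant local systems. Proposition~\ref{prop:algebra}(iv) then gives (iv).

For (iii), let $(x,y)\in\Omega$. The functors $F\mapsto V\otimes_RF$ to $\Sh_G(M_0)$ and $\Sh_G(M)$ are restrictions of the corresponding functor to $\Sh_G(Q)$. By \eqref{eq:ext} and Proposition~\ref{prop:cobordism}(ii), restriction gives isomorphisms
\[
\Ext^*_{\Sh_G(M_0)}(V_x,V_y)\xleftarrow{\ \sim\ }\Ext^*_{\Sh_G(Q)}(V_x,V_y)
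\xrightarrow{\ \sim\ }\Ext^*_{\Sh_G(M)}(V_x,V_y).
\]
They commute with the maps from $\Ext_X^*(\cO_x,\cO_y)$. The map to the left-hand group is bijective by Lemma~\ref{lem:torus}. The right-hand group is $\Ext_A^*(P_x,P_y)$ by Proposition~\ref{prop:algebra}(ii). This proves (iii).

Finally, $\Ext_A^n(P_x,P_x)\simeq\Lambda^nT_xX\ne0$. Together with Proposition~\ref{prop:algebra}(i), this proves (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:moduli}]
The family $\cP_U$ defines a morphism from $U$ to the moduli scheme $\mathcal M$, and this morphism is injective by (iv). Its differential at $x$ is the map in (iii) for $y=x$, in degree one, so it is bijective.

Hence $\widehat\cO_{\mathcal M,[P_x]}$ has embedding dimension $n$ and surjects onto the regular $n$-dimensional ring $\widehat\cO_{U,x}$. This surjection is an isomorphism. The morphism is therefore \'etale and injective, so it is an open immersion. For the last assertion, take for $X$ a product of $n$ curves over $\overline\Q$, all of genus one or all of genus two.
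\end{proof}

\subsection{Pairs away from the diagonal}\label{subsec:sharp}

The following application of the method of Bloch and Srinivas \cite{BS83} shows that the restriction to $\Omega$ cannot be removed.

\begin{proposition}\label{prop:sharp}
Let $X,A,\cP,U$ be as in Theorem~\ref{thm:main}. If \textup{(iii)} holds for all $(x,y)\in U\times U$, then $H^0(X,\omega_X)=0$.
\end{proposition}

\begin{proof}
The perfect complex $\mathcal K=R\mathcal Hom_{A\otimes\cO}(p_1^*\cP,p_2^*\cP)$ on $X\times X$ has derived fiber $\RHom_A(P_x,P_y)$ at $(x,y)$. Filtering $\cP$ by powers of the radical of $A$ expresses $[\mathcal K]$ as a combination of external products of classes in $K_0(X)$. Hence the correspondence $\operatorname{ch}_n(\mathcal K)$ acts as zero on $H^{n,0}(X)$.

Under the hypothesis, the support of $\mathcal K|_{U\times U}$ is the diagonal. At the generic point of the diagonal, $\mathcal K$ is a complex of free modules in degrees $0,\ldots,n$ over a regular local ring of dimension $n$. Its cohomology is nonzero and has finite length. By the acyclicity lemma, it is concentrated in degree $n$. Thus
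\[
\operatorname{ch}_n(\mathcal K)=a[\Delta]+\zeta,\qquad a\ne0,
\]
where each component of the cycle $\zeta$ lies in $(X\setminus U)\times X$ or in $X\times(X\setminus U)$. Such cycles act as zero on $H^{n,0}(X)$. So the identity of $H^{n,0}(X)$ is zero.
\end{proof}

\end{document}
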